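\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{\sffamily\bfseries Cubic twists and the $3$-torsion of quadratic class groups}
\author{Claude}
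\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_3(d)$ be the number of $3$-torsion elements in the class group of $\Q(\sqrt{d})$. Chan--Koymans showed in 2025 that $h_3(d) \ll |d|^{0.3194}$. We prove unconditionally that $h_3(d) \ll |d|^{0.316}$. The new ingredient is a bound for the ranks of the curves $y^2 = x^3 + dn^2$, on average over a very short range of $n$, which we obtain from class groups of cubic fields.
\end{abstract}

\section{Introduction}
For a squarefree integer $d \neq 1$, write $h_3(d) := |\Cl(\Q(\sqrt{d}))[3]|$. The $\ell$-torsion conjecture predicts that
\begin{equation}
\label{eConj}
h_3(d) \ll_\epsilon |d|^\epsilon,
\end{equation}
whereas the size of the whole class group only gives the exponent $1/2 + \epsilon$. The first power savings are due to Pierce \cite{Pierce} and Helfgott--Venkatesh \cite{HV}. Ellenberg--Venkatesh \cite{EV} reached the exponent $1/3 + \epsilon$, and Chan--Koymans \cite[Theorem 1.1]{CK} lowered it to $0.3193\ldots$. We lower it further.

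\begin{theorem}
\label{tMain}
We have $h_3(d) \ll |d|^{0.316}$ for all squarefree integers $d \neq 1$, with an absolute implied constant.
\end{theorem}

More precisely, we prove that $h_3(d) \ll_\epsilon |d|^{\kappa + \epsilon}$ with
\begin{equation}
\label{eKappa}
\kappa := \frac{16 - 15a_0}{56 - 69a_0} = 0.31596\ldots,
\end{equation}
where $a_0 = 0.249055\ldots$ is the sphere packing constant defined in \eqref{eA0}.

To our knowledge, the exponent in \cite{CK} is the smallest one in the written literature. Recent zero-free regions make the conditional bounds of Ellenberg--Venkatesh unconditional in new cases \cite{FSW}, but for $h_3(d)$ those bounds have exponent $1/3$. The exponent $1/4 + \epsilon$ follows from standard conjectures on $L$-functions \cite{ST, Wong}. We do not prove \eqref{eConj}. Kimura \cite[Section 1 and Remark 7.2]{Kimura} reports that Alp\"oge has announced the $\ell$-torsion conjecture for all number fields, with a formal statement in Lean. That result would supersede Theorem \ref{tMain}. We have seen no proof of it and make no use of it, nor of any of the recent work on the Riemann hypothesis.

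We work in the framework of Chan--Koymans, which builds on \cite{EV, FW, HBP, HV, KT}. If $h_3(d)$ is large, then there are many relations between the cubes of small split primes. Each relation gives an integral point on one of the curves $E_{dn^2}$, where
\[
E_D : y^2 = x^3 + D
\]
and $n$ is at most a small power of $|d|$. These points are counted by sphere packing in a space of dimension $r(D) := \operatorname{rank} E_D(\Q)$. We reprove the forms of these two steps that we need in Sections \ref{sRelations} and \ref{sPoints}. In \cite{CK, HV} the rank is then bounded one curve at a time by descent, which gives $3^{r(dn^2)/2} \ll_\epsilon |dn|^\epsilon h_3(d)$. Our second theorem shows that, when $h_3(d)$ is large, this is wasteful for most $n$.

\begin{theorem}
\label{tRank}
Let $k \geq 1$ be an integer and let $\epsilon > 0$. For all squarefree $d \neq 1$ and all $1 \leq V \leq |d|^{1/(2k + 2)}$ we have
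\[
\sum_{1 \leq n \leq V} 3^{r(dn^2)/2} \ll_{k, \epsilon} |d|^\epsilon \, V^{1/3} \, h_3(d) \left(\frac{|d|^{1/3}}{h_3(d)}\right)^{1/k}.
\]
\end{theorem}

For $h_3(d)$ close to $|d|^{1/3}$, this saves almost $V^{2/3}$ over the termwise bound. To prove it, we fix a descent class and ask for which $n$ it comes from a rational point of $E_{dn^2}$. The class determines a cubic field $F$. Up to the primes $2$ and $3$, every such cubefree $n$ is the norm of an ideal in one fixed coset of $\Cl(F)^3$. This subgroup has index $\gg h_3(d)$. Products of $k$ of these ideals with cubes of small primes again lie in one coset, and we show that many of the products are essentially inequivalent. So there cannot be many such $n$.

The obstruction in $\Cl(F)$ is a form of the second descent of Selmer \cite{Selmer} and Cassels \cite{Cassels}. The use of product sets to count the small elements of a coset is familiar from Bourgain--Konyagin--Shparlinski \cite{BKS}, and the multiplication by cubes is the device of \cite{EV}. We count ideals in Section \ref{sCubic}, prove Theorem \ref{tRank} in Section \ref{sRank}, and deduce Theorem \ref{tMain} in Section \ref{sMain}.

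\section{Relations between split primes}
\label{sRelations}
For a number field $F$ we write $O_F$, $R_F$ and $\Delta_F$ for the ring of integers, the regulator and the absolute value of the discriminant. Norms to $\Q$ are denoted by $\Nm$, and $\|\alpha\|$ is the largest absolute value of a conjugate of $\alpha$. In a quadratic field, a dash denotes conjugation. For $[F : \Q] \leq 3$ we have Landau's bound
\begin{equation}
\label{eLandau}
|\Cl(F)| \, R_F \ll_\epsilon \Delta_F^{1/2 + \epsilon}.
\end{equation}
Let $d^\ast$ be the squarefree integer with $-3d = d^\ast t^2$, where $t \in \{1, 3\}$. Scholz's reflection theorem \cite{Scholz} gives $h_3(d^\ast) \asymp h_3(d)$ for $d \notin \{1, -3\}$.

The following standard lemma takes care of units.

\begin{lemma}
\label{lCells}
Let $[F : \Q] \leq 3$. Each ideal class of $F$ can be partitioned into $O(R_F)$ sets, called cells, with the following property. If $\fa$ and $\fb$ lie in one cell and $\Nm \fb \leq 8 \Nm \fa$, then $\fb = \alpha \fa$ for some $\alpha \in F^\times$ with $\|\alpha\| \ll 1$. The implied constants are absolute.
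\end{lemma}

\begin{proof}
Fix an ideal $\fc$ in the class. To $\gamma \fc$ attach the vector with entries $\log |\sigma \gamma| - [F : \Q]^{-1} \log |\Nm \gamma|$, where $\sigma$ runs over the complex embeddings of $F$. This is a well-defined point of the torus obtained by dividing the real span of the logarithmic unit lattice by that lattice. The torus has volume $\asymp R_F$. Non-zero lattice vectors have length $\gg 1$, because only finitely many algebraic integers of degree at most $3$ have bounded conjugates. Hence a maximal $1$-separated subset of the torus has $O(R_F)$ elements. Sort the ideals according to a nearest element of this subset.
\end{proof}

For a non-zero integer $D$ and $Z \geq 4$, put
\[
I(D, Z) := \#\left\{(x, y) \in \Z^2 : y^2 = x^3 + D, \ \ Z^2 \leq |x| \leq 4Z^2, \ \ \gcd(x^3, D) \leq 64\right\}.
\]
The next result is a variant of \cite[Theorems 2.1 and 4.1]{CK}.

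\begin{prop}
\label{pRelations}
There is an absolute constant $C_0$ with the following property. Let $Z \geq 4$, and let $\cP$ be a non-empty set of primes in $(Z/2, Z]$ that split in $K = \Q(\sqrt{d})$. Then
\[
h_3(d) \ll_\epsilon |d|^{1/2 + \epsilon} \left(\frac{1}{|\cP|} + \frac{1}{|\cP|^2} \sum_{1 \leq n \leq C_0 Z^3 |d|^{-1/2}} I(dn^2, Z)\right).
\]
\end{prop}

\begin{proof}
Choose one prime ideal $\fp$ above each $p \in \cP$. The ideals $\fp^3$ have classes in $\Cl(K)^3$, so by \eqref{eLandau} they occupy $B \ll_\epsilon |d|^{1/2 + \epsilon}/h_3(d)$ cells. Let $S$ be the number of ordered pairs $(\fp, \fq)$ of distinct chosen primes whose cubes share a cell. By Cauchy--Schwarz we have $|\cP|^2 \leq B(|\cP| + S)$. It remains to bound $S$.

For such a pair, write $\fp^3 = \alpha \fq^3$ with $\|\alpha\| \ll 1$. Then $\beta := q^3 \alpha$ generates $(\fp \fq')^3$, and $\|\beta\| \ll Z^3$. Write $\beta = (u + v\sqrt{d})/2$ with $u, v \in \Z$, so that
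\[
u^2 - dv^2 = 4w^3, \qquad w = \pm pq, \qquad v \ll Z^3 |d|^{-1/2}.
\]
Both $\fp$ and $\fq'$ divide $\beta$ but not $\beta'$. Since $\beta - \beta' = v \sqrt{d}$, we get $\gcd(v, pq) = 1$, and in particular $v \neq 0$. Therefore $(4w, 4u)$ is counted by $I(dn^2, Z)$ with $n = 4|v|$. This point and $n$ determine $\beta$ up to conjugation, and $\beta$ determines the pair.
\end{proof}

\section{Integral points of nearly equal height}
\label{sPoints}
For $0 < c < 1$ define
\[
f(c) := (1 + A) \log(1 + A) - A \log A, \qquad \text{where } A = \frac{1}{2\sqrt{1 - c^2}} - \frac{1}{2}.
\]
Kabatiansky--Levenshtein \cite{KL} proved that a set of unit vectors in $\R^r$ with pairwise inner products at most $c$ has $\ll_{c, \epsilon} \exp((f(c) + \epsilon) r)$ elements. At $c = 1/3$ we have $A = 0.0303300\ldots$ and $f(1/3) = 0.1368077\ldots$. We set
\begin{equation}
\label{eA0}
a_0 := \frac{2f(1/3)}{\log 3} = 0.249055\ldots.
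\end{equation}
The following bound is a case of the method of Helfgott--Venkatesh \cite[Theorem 3.8]{HV}. The proof follows \cite[Section 3]{CK}.

\begin{prop}
\label{pPoints}
Let $a > a_0$ and $C \geq 1$. If $Z \geq 4$ and $0 < |D| \leq CZ^6$, then
\[
I(D, Z) \ll_{a, C} Z^{1/3} \, 3^{a r(D)/2}.
\]
\end{prop}

\begin{proof}
We may assume that $Z$ is large. Let $h$ be the absolute logarithmic height and let $\hat{h}$ be the canonical height, normalised to be close to $h(x)/2$. Over $\overline{\Q}$, the map $(x, y) \mapsto (x/D^{1/3}, y/D^{1/2})$ identifies $E_D$ with the fixed curve $E_1$. Hence
\begin{equation}
\label{eHeight}
\hat{h}(x, y) = \frac{1}{6} h\left(\frac{x^3}{D}\right) + O(1)
\end{equation}
uniformly in $D$. In particular, each point counted by $I(D, Z)$ has canonical height $\log Z + O(1)$.

At the cost of a factor $2$ we keep only one point for each value of $x$. Take a prime $q \asymp Z^{1/3}$. The points fall into at most $2q$ classes modulo $q$. Let $P_1 = (x_1, y_1)$ and $P_2 = (x_2, y_2)$ be distinct points in one class. Then
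\[
x(P_1 + P_2) = \frac{(y_1 - y_2)^2 - (x_1 + x_2)(x_1 - x_2)^2}{(x_1 - x_2)^2}.
\]
The numerator is $O(Z^6)$, the denominator is $O(Z^4)$, and both are divisible by $q^2$. So \eqref{eHeight} gives $\hat{h}(P_1 + P_2) \leq 3 \log Z - \log q + O(1)$. The cosine of the angle between $P_1$ and $P_2$ in $E_D(\Q) \otimes \R$ is therefore
\[
\frac{\hat{h}(P_1 + P_2) - \hat{h}(P_1) - \hat{h}(P_2)}{2 (\hat{h}(P_1) \hat{h}(P_2))^{1/2}} \leq \frac{1}{3} + O\left(\frac{1}{\log Z}\right).
\]
Choose $c > 1/3$ with $2f(c) < a \log 3$, and apply the Kabatiansky--Levenshtein bound to each class.
\end{proof}

\section{Small ideals in cubic fields}
\label{sCubic}
In this section $F$ is a cubic field with different $\fd$, and $\Delta := \Delta_F$. We call a non-zero integral ideal $\fn$ \emph{cyclic} if $O_F = \Z + \fn$. Divisors of cyclic ideals are cyclic. A product of powers of unramified primes of degree one, lying above distinct rational primes, is cyclic. Our aim is the following bound.

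\begin{prop}
\label{pPacking}
Let $H$ be a subgroup of $\Cl(F)$, and let $C, X_1, \dots, X_m \geq 1$ satisfy
\begin{equation}
\label{eRoom}
X_1 \cdots X_{i - 1} X_i^2 \leq C \Delta^{1/2} \qquad (1 \leq i \leq m).
\end{equation}
For each $i$, let $\cU_i$ be a set of cyclic ideals of norm at most $X_i$ whose classes lie in a single coset of $H$. Then
\[
\prod_{i = 1}^m |\cU_i| \ll_{m, C, \epsilon} \frac{\Delta^{1/2 + \epsilon}}{[\Cl(F) : H]}.
\]
\end{prop}

The difficulty is that one cell may contain many ideals of norm below $\Delta^{1/2}$. We measure this by
\[
M(\fa) := \#\{\alpha \in \fa^{-1} : \|\alpha\| \leq 1\}.
\]
Note that $M(O_F) \ll 1$. A ball of radius $O(1)$ in $F \otimes \R$ is covered by $O(1)$ sets of diameter $1$, so it contains $O(M(\fa))$ points of any given coset of $\fa^{-1}$. The next lemma shows that $M$ rarely grows when we multiply by a cyclic ideal.

\begin{lemma}
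\label{lStep}
Let $\fa$ be a non-zero integral ideal with $\Nm \fa \leq C \Delta^{1/2}$. There is a non-zero integral ideal $\fc$ with $\Nm \fc \ll_C \Delta$ such that
\[
M(\fa \fn) \ll_C \Nm(\fn + \fc) \, M(\fa)
\]
for every cyclic ideal $\fn$ with $\Nm \fa \, (\Nm \fn)^2 \leq C \Delta^{1/2}$.
\end{lemma}

\begin{proof}
The lattice $\fa \fd^{-1}$ has covolume $\asymp \Delta^{-1/2} \Nm \fa$, and the trace is a non-zero integer-valued linear form on it. Its elements of trace zero thus form a lattice of rank two and covolume $\ll \Delta^{-1/2} \Nm \fa$. By Minkowski's theorem there is a non-zero $\xi \in \fa \fd^{-1}$ with
\[
\|\xi\| \ll (\Delta^{-1/2} \Nm \fa)^{1/2}.
\]
Define $\fc$ by $\xi O_F = \fa \fc \fd^{-1}$. Then $\fc$ is integral and $\Nm \fc \leq \|\xi\|^3 \Delta \ll_C \Delta$.

Let $\alpha$ be counted by $M(\fa \fn)$. As $\alpha \xi \in \fn^{-1} \fd^{-1}$, the number $\Nm \fn \cdot \Tr(\alpha \xi)$ is an integer. Its size is $\ll \Nm \fn \cdot \|\xi\| \ll_C 1$, so it takes $O_C(1)$ values. Suppose that $\alpha_1$ and $\alpha_2$ give the same value, and put $\mu := (\alpha_1 - \alpha_2) \xi$. Then $\Tr \mu = 0$ and $\Tr(\mu \fn) \subseteq \Z$. Since $O_F = \Z + \fn$, it follows that $\mu \in \fd^{-1}$. Thus
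\[
\alpha_1 - \alpha_2 \in (\fa \fc)^{-1} \cap (\fa \fn)^{-1} = \fa^{-1} (\fn + \fc)^{-1}.
\]
So the elements counted by $M(\fa \fn)$ lie in $O_C(\Nm(\fn + \fc))$ cosets of $\fa^{-1}$, and each coset contains $O(M(\fa))$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pPacking}]
Fix $0 < \eta < 1$. Implied constants may depend on $m$, $C$ and $\eta$. We may assume that $\Delta$ is large and that no $\cU_i$ is empty.

We first remove popular common factors. Let $\cU_i(\fg)$ be the set of members of $\cU_i$ divisible by $\fg$. Choose an integral ideal $\fg_i$ maximising $|\cU_i(\fg_i)| (\Nm \fg_i)^\eta$, and put $\widetilde{\cU}_i := \fg_i^{-1} \cU_i(\fg_i)$. This is again a set of cyclic ideals of norm at most $X_i$ in a single coset of $H$. By maximality,
\begin{equation}
\label{eSpread}
|\widetilde{\cU}_i| \gg \Delta^{-\eta} |\cU_i|, \qquad |\widetilde{\cU}_i(\fe)| \leq (\Nm \fe)^{-\eta} |\widetilde{\cU}_i| \quad \text{for all integral } \fe \neq 0.
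\end{equation}
An ideal $\fc$ of norm $O(\Delta)$ has $\Delta^{o(1)}$ divisors. By \eqref{eSpread}, the proportion of $\fn \in \widetilde{\cU}_i$ with $\Nm(\fn + \fc) > \Delta^\eta$ is therefore at most $\Delta^{-\eta^2 + o(1)} \leq 1/2$.

Now choose $\fn_1, \dots, \fn_m$ in turn. At step $i$, condition \eqref{eRoom} lets us apply Lemma \ref{lStep} to $\fa = \fn_1 \cdots \fn_{i - 1}$. It gives $M(\fa \fn_i) \ll \Delta^\eta M(\fa)$ for at least half of the $\fn_i \in \widetilde{\cU}_i$. We obtain at least $2^{-m} \prod_i |\widetilde{\cU}_i|$ tuples. Each product $\fn_1 \cdots \fn_m$ has norm at most $C \Delta^{1/2}$, so it arises from $O(\Delta^\eta)$ tuples. The set $\mathcal{A}$ of products thus lies in one coset of $H$ and satisfies
\begin{equation}
\label{eProducts}
|\mathcal{A}| \gg \Delta^{-(m + 1)\eta} \prod_{i = 1}^m |\cU_i|, \qquad M(\fa) \ll \Delta^{m \eta} \quad \text{for all } \fa \in \mathcal{A}.
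\end{equation}

Sort $\mathcal{A}$ by cell and by the dyadic range of the norm. If $\fa$ and $\fb$ are in the same part, then Lemma \ref{lCells} gives $\fb = \alpha \fa$ with $\|\alpha\| \ll 1$, and $\alpha \in \fa^{-1}$ because $\fb$ is integral. Each part therefore has $O(\Delta^{m\eta})$ elements. By \eqref{eLandau}, the number of parts is
\[
\ll |H| R_F \log \Delta \ll \frac{\Delta^{1/2 + \eta}}{[\Cl(F) : H]}.
\]
Comparing with \eqref{eProducts} and taking $\eta \leq \epsilon/(2m + 2)$ finishes the proof.
\end{proof}

\section{Average bounds for ranks of cubic twists}
\label{sRank}
We now prove Theorem \ref{tRank}. We may assume that $|d|$ is large. Put $K := \Q(\sqrt{d})$ and $K^\ast := \Q(\sqrt{d^\ast})$, and let $\zeta$ be a primitive cube root of unity.

We recall descent by $3$-isogeny from \cite[Section 8.4]{Cohen}. There are $3$-isogenies in both directions between $E_D$ and $E_{-27D}$ whose composite is multiplication by $3$. For $D = dn^2$, the rule $(x, y) \mapsto y + n\sqrt{d}$ defines a homomorphism
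\[
E_{dn^2}(\Q) \longrightarrow K^\times/K^{\times 3},
\]
whose kernel is the image of $E_{-27dn^2}(\Q)$. Let $G_d(n)$ be the image of this homomorphism. It does not change when $n$ is multiplied by a cube. Since $-27dn^2 = d^\ast (3tn)^2$, we have
\begin{equation}
\label{eDescent}
3^{r(dn^2)} \leq |G_d(n)| \cdot |G_{d^\ast}(3tn)|.
\end{equation}

Let $\Sigma \subseteq K^\times/K^{\times 3}$ be the group of classes whose valuations are all divisible by $3$. It is an extension of $\Cl(K)[3]$ by $O_K^\times/O_K^{\times 3}$, so $|\Sigma| \leq 3h_3(d)$. Put $\Sigma(n) := G_d(n) \cap \Sigma$. Then
\begin{equation}
\label{eIndex}
[G_d(n) : \Sigma(n)] \leq 3^{\omega(2n)},
\end{equation}
where $\omega$ counts prime divisors. Indeed, the two numbers $y \pm n\sqrt{d}$ have product $x^3$ and difference $2n\sqrt{d}$. At a non-split prime their valuations are equal. At a split prime not dividing $2n$, their valuations are equal or one of them is zero. In all these cases both valuations are divisible by $3$. Each split $p \mid 2n$ contributes a factor of at most $3$ to the index, since the valuations at the two primes above $p$ add up to a multiple of $3$.

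To each non-trivial $\beta \in \Sigma$ we attach a cubic field. Choose a representative, also denoted by $\beta$, and write $\Nm \beta = w^3$ with $w \in \Q$. Take $s$ with $s^3 = \beta$, and put $s' := w/s$, so that $s'^3 = \beta'$. The polynomial
\begin{equation}
\label{ePoly}
T^3 - 3wT - \Tr \beta
\end{equation}
has the roots $\zeta^i s + \zeta^{-i} s'$ for $i = 0, 1, 2$. It is irreducible over $\Q$. Otherwise some cube root of $\beta$ would have degree at most $2$ over $K$, and $\beta$ would be a cube in $K$. We set $F_\beta := \Q(\theta)$ with $\theta = s + s'$. The identity $s - s' = (\beta - \beta')/(\theta^2 - w)$ shows that $F_\beta$ contains $\lambda s + \lambda' s'$ for every $\lambda \in K$. Hence, up to isomorphism, $F_\beta$ does not depend on the representative.

\begin{lemma}
\label{lField}
Let $\beta \in \Sigma$ be non-trivial and let $F = F_\beta$.
\begin{enumerate}
\item[(a)] We have $\Delta_F \asymp |d|$, and each prime $p \geq 5$ dividing $d$ factors in $F$ as $\fp \fq^2$ with $\fp \neq \fq$.
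\item[(b)] We have $|\Cl(F)[3]| \gg h_3(d)$.
\item[(c)] If $\beta$ is a cube in $K \otimes \Q_p$, then $F$ has an unramified prime of degree one above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial \eqref{ePoly} has discriminant $-27(\beta - \beta')^2$. So the discriminant of $F$ is $d^\ast$ times a square, and the Galois closure $L$ of $F$ is a cyclic cubic extension of $K^\ast$. The field $L$ lies in $K(\zeta, s)$, which is unramified over $K(\zeta)$ away from $3$ because $\beta \in \Sigma$. As $[K(\zeta) : K^\ast] = 2$, the extension $L/K^\ast$ is also unramified away from $3$. Thus no prime $p \geq 5$ is totally ramified in $F$, and $v_p(\Delta_F) \leq 1$ for such $p$. By parity, equality holds exactly when $p \mid d$. The valuations of $\Delta_F$ at $2$ and $3$ are bounded, and (a) follows.

(b) Sharper statements are due to Gerth \cite{Gerth}, but the following argument suffices. Let $\sigma$ generate $\mathrm{Gal}(L/K^\ast)$ and let $\tau$ generate $\mathrm{Gal}(L/F)$. Let $A$ and $B$ be the Sylow $3$-subgroups of $\Cl(L)$ and $\Cl(K^\ast)$, written additively. We have $A = A^+ \oplus A^-$ according to the action of $\tau$. Since $[L : F] = 2$, the group $A^+$ is isomorphic to the Sylow $3$-subgroup of $\Cl(F)$.

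At most two primes ramify in $L/K^\ast$, so Chevalley's ambiguous class number formula gives $[A : (1 - \sigma)A] = |A^\sigma| \leq 3|B|$. By class field theory, the norm $\nu : A \to B$ has image of index at most $3$. Hence $(1 - \sigma)A$ has index at most $9$ in $\ker \nu$.

Let $J$ be the image of $B[3]$ in $A$ under extension of ideals. The kernel of this map embeds in $H^1(\langle \sigma \rangle, O_L^\times)$, which has bounded order. Therefore $|J| \gg h_3(d^\ast) \gg h_3(d)$. Moreover $J \subseteq A^- \cap \ker \nu$, so a subgroup of $J$ of index at most $9$ lies in $A^- \cap (1 - \sigma)A$. Now $(1 - \sigma)A = (\sigma - \sigma^2)A$, and $\sigma - \sigma^2$ anticommutes with $\tau$. Thus $A^- \cap (1 - \sigma)A = (\sigma - \sigma^2)A^+$, which is a quotient of $A^+$. This gives $|A^+[3]| \geq |J|/9$, as required.

(c) Let $s_0 \in K \otimes \Q_p$ be a cube root of $\beta$. Its norm is $\lambda w$, where $\lambda \in \Q_p$ and $\lambda^3 = 1$. Then $\lambda s_0$ is a cube root of $\beta$ of norm $w$, and its trace is a root of \eqref{ePoly} in $\Q_p$.
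\end{proof}

Let $H_\beta$ be the subgroup of $\Cl(F_\beta)$ generated by the cubes and by the primes above $2$ and $3$. There are at most six such primes, so Lemma \ref{lField}(b) gives
\begin{equation}
\label{eH}
[\Cl(F_\beta) : H_\beta] \gg h_3(d).
\end{equation}
Let $\fr_\beta$ be the product of the primes $\fp$ from Lemma \ref{lField}(a), taken over all $p \geq 5$ dividing $d$. The point of the next lemma is that the coset does not depend on $n$.

\begin{lemma}
\label{lCoset}
Let $n \geq 1$ be cubefree and let $\beta \in \Sigma(n)$ be non-trivial. Then there is a cyclic ideal $\fn$ of $F_\beta$, with class in $[\fr_\beta] H_\beta$, whose norm is the largest divisor of $n$ coprime to $6$.
\end{lemma}

\begin{proof}
Represent $\beta$ by $y + n\sqrt{d}$ with $(x, y) \in E_{dn^2}(\Q)$, so that $w = x$. We factor the element $\gamma := \theta^2 - 4x$ of $F = F_\beta$.

Let $p \geq 5$, and work in $\overline{\Q}_p$ with the valuation $v$ satisfying $v(p) = 1$. The three images of $\gamma$ are $\delta_0^2, \delta_1^2, \delta_2^2$, where
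\[
\delta_i := \zeta^i s - \zeta^{-i} s', \qquad \delta_0 \delta_1 \delta_2 = s^3 - s'^3 = 2n\sqrt{d}.
\]
Put $e := 2\min(v(s), v(s'))$. Since $\beta \in \Sigma$, both $v(\beta)$ and $v(\beta')$ lie in $\frac{3}{2}\Z$, and so $e$ is an integer. We have $v(\delta_i) \geq e/2$ for all $i$. As $p \neq 3$, both $s$ and $s'$ are $p$-integral linear combinations of any two of the $\delta_i$. So the inequality is strict for at most one $i$. The three images of $\gamma$ therefore have valuations $e + j, e, e$, where
\[
j = v(dn^2) - 3e \geq 0.
\]
If $j > 0$, then the embedding of $F$ that gives the valuation $e + j$ is fixed by $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$. It defines an unramified prime $\fp_p$ of degree one, and the part of $\gamma O_F$ above $p$ is $p^e \fp_p^j$. If $j = 0$, that part is $p^e O_F$.

If $p \mid n$ and $p \nmid d$, then $j \equiv 2v(n) \not\equiv 0 \pmod 3$, so $\fp_p$ is defined. If $p \mid d$, then there is exactly one unramified prime above $p$, and we call it $\fp_p$ even when $j = 0$. Put
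\[
\fn := \prod_{p \mid n, \ p \geq 5} \fp_p^{v_p(n)}.
\]
This ideal is cyclic and has the required norm. We have $j \equiv v_p(d) + 2v_p(n) \pmod 3$ at every $p \geq 5$. Hence $\gamma O_F$ equals $\fr_\beta \fn^2$ up to a rational number, a cube and primes above $2$ and $3$. So the class of $\fr_\beta \fn^2$ lies in $H_\beta$. The class of $\fn^3$ does too, and the lemma follows.
\end{proof}

\begin{prop}
\label{pAverage}
Let $k \geq 1$ be an integer and let $1 \leq V \leq 27|d|^{1/(2k + 2)}$. Then
\[
\sum_{1 \leq n \leq V} |G_d(n)| \ll_{k, \epsilon} |d|^{1/(3k) + \epsilon} \, V^{1/3} \, h_3(d)^{1 - 1/k}.
\]
\end{prop}

\begin{proof}
Fix an integer $m \geq 1/\epsilon$, and define $Y$ by
\[
V^k Y^{3m + 3} = |d|^{1/2}.
\]
Then $Y \leq |d|^\epsilon$, and $Y$ exceeds a fixed positive power of $|d|$ when $|d|$ is large. So the set $\cQ$ of primes $p \leq Y$ with $p \nmid 6d$ has size $\gg Y/\log |d|$, and
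\begin{equation}
\label{eQ}
|\cQ|^m \gg |d|^{1/6 - 2\epsilon} V^{-k/3}.
\end{equation}
For $p \in \cQ$, let $\Sigma_p$ be the subgroup of those $\beta \in \Sigma$ that are cubes in $K \otimes \Q_p$. The quotient $\Sigma/\Sigma_p$ embeds in the units of $O_K \otimes \Z_p$ modulo cubes, so it has order at most $9$. For $\beta \in \Sigma$ put
\[
U_\beta := \{1 \leq n \leq V : n \text{ cubefree}, \ \beta \in \Sigma(n)\}, \qquad Q_\beta := \{p \in \cQ : \beta \in \Sigma_p\}.
\]

Let $\beta$ be non-trivial. We apply Proposition \ref{pPacking} to $F_\beta$ and $H_\beta$, with $k + m$ sets of ideals. Each of the first $k$ sets is obtained by applying Lemma \ref{lCoset} to every $n \in U_\beta$. It has at least $|U_\beta|/9$ elements, all of norm at most $V$. Each of the last $m$ sets consists of one ideal $\fp^3$ for every $p \in Q_\beta$, with $\fp$ as in Lemma \ref{lField}(c). These ideals are cyclic, have norm at most $Y^3$, and have class in $H_\beta$. Condition \eqref{eRoom} holds with $C = O_k(1)$, because $V^{k + 1} \ll_k |d|^{1/2}$, $V^k Y^{3m + 3} = |d|^{1/2}$ and $\Delta_{F_\beta} \asymp |d|$. By \eqref{eH}, we obtain
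\[
|U_\beta|^k |Q_\beta|^m \ll \frac{|d|^{1/2 + \epsilon}}{h_3(d)}.
\]
For the trivial class, the left hand side is at most $V^k Y^m \leq |d|^{1/2}$. Since $|\Sigma| \leq 3h_3(d)$, we find that
\begin{equation}
\label{eUpper}
\sum_{\beta \in \Sigma} |U_\beta|^k |Q_\beta|^m \ll |d|^{1/2 + \epsilon}.
\end{equation}

For a lower bound we use that $\Sigma(n)$ and $\Sigma_p$ are subgroups. With $n_i$ running over the cubefree integers in $[1, V]$ and $p_j$ over $\cQ$, we have
\begin{align*}
\sum_{\beta \in \Sigma} |U_\beta|^k |Q_\beta|^m
&= \sum_{n_1, \dots, n_k} \ \sum_{p_1, \dots, p_m} \Big|\bigcap_{i} \Sigma(n_i) \cap \bigcap_{j} \Sigma_{p_j}\Big| \\
&\geq \frac{|\cQ|^m}{9^m} \sum_{n_1, \dots, n_k} \Big|\bigcap_{i} \Sigma(n_i)\Big|
= \frac{|\cQ|^m}{9^m} \sum_{\beta \in \Sigma} |U_\beta|^k.
\end{align*}
Together with \eqref{eQ} and \eqref{eUpper}, this gives
\[
\sum_{\beta \in \Sigma} |U_\beta|^k \ll |d|^{1/3 + 3\epsilon} V^{k/3}.
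\]
H\"older's inequality now yields
\[
\sum_{\substack{1 \leq n \leq V \\ n \text{ cubefree}}} |\Sigma(n)| = \sum_{\beta \in \Sigma} |U_\beta| \ll |d|^{1/(3k) + 3\epsilon} \, V^{1/3} \, h_3(d)^{1 - 1/k}.
\]
To include all $n$, note that $\Sigma(b^3 n) = \Sigma(n)$, and apply this bound with $V/b^3$ in place of $V$ for each integer $1 \leq b \leq V^{1/3}$. This costs a factor $O(\log |d|)$. We conclude by using \eqref{eIndex} and rescaling $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tRank}]
By \eqref{eDescent} and Cauchy--Schwarz,
\[
\sum_{1 \leq n \leq V} 3^{r(dn^2)/2} \leq \Big(\sum_{1 \leq n \leq V} |G_d(n)|\Big)^{1/2} \Big(\sum_{1 \leq n \leq 9V} |G_{d^\ast}(n)|\Big)^{1/2}.
\]
Proposition \ref{pAverage} applies to both sums, as $9V \leq 27|d^\ast|^{1/(2k + 2)}$. The theorem follows from $|d^\ast| \asymp |d|$ and $h_3(d^\ast) \asymp h_3(d)$.
\end{proof}

\section{Proof of the main theorem}
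\label{sMain}
We may assume that $|d|$ is large. Fix $a$ with $a_0 < a < 1/4$, and put
\[
\lambda := \frac{16 - 15a}{56 - 69a}, \qquad Z := |d|^{1/2 - \lambda}.
\]
Then $0.3159 < \lambda < 0.3162$, and hence $0 < 1 - 3\lambda < 1/18$.

We find split primes as in \cite{EV}. An odd prime $p \equiv 2 \pmod 3$ not dividing $d$ splits in $\Q(\sqrt{d})$ or in $\Q(\sqrt{d^\ast})$. Replacing $d$ by $d^\ast$ changes $|d|$ and $h_3(d)$ only by bounded factors. So we may assume that $\gg Z/\log Z$ primes in $(Z/2, Z]$ split in $\Q(\sqrt{d})$, where now $Z \asymp |d|^{1/2 - \lambda}$.

Write $h_3(d) = T |d|^\lambda$, and put $V := C_0 Z^3 |d|^{-1/2} \asymp |d|^{1 - 3\lambda}$. For $n \leq V$ we have $|dn^2| \ll Z^6$. Propositions \ref{pRelations} and \ref{pPoints} therefore give
\begin{equation}
\label{eT}
T \ll |d|^\epsilon \Big(1 + Z^{-2/3} \sum_{1 \leq n \leq V} 3^{a r(dn^2)/2}\Big).
\end{equation}
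Since $1 \leq V \leq |d|^{1/18}$, we may apply Theorem \ref{tRank} with $k = 8$. By H\"older's inequality,
\[
\sum_{1 \leq n \leq V} 3^{a r(dn^2)/2} \leq V^{1 - a} \Big(\sum_{1 \leq n \leq V} 3^{r(dn^2)/2}\Big)^a \ll |d|^{a/24 + \epsilon} \, V^{1 - 2a/3} \, h_3(d)^{7a/8}.
\]
Inserting this into \eqref{eT}, we obtain $T \ll |d|^{2\epsilon}(1 + |d|^{E} T^{7a/8})$, where
\begin{align*}
E &= -\frac{2}{3}\left(\frac{1}{2} - \lambda\right) + \frac{a}{24} + \left(1 - \frac{2a}{3}\right)(1 - 3\lambda) + \frac{7a\lambda}{8} \\
&= \frac{(16 - 15a) - (56 - 69a)\lambda}{24} = 0.
\end{align*}
As $7a/8 < 1/3$, it follows that $T \ll |d|^{3\epsilon}$. Thus $h_3(d) \ll_{a, \epsilon} |d|^{\lambda + 3\epsilon}$.

Taking $a$ close to $a_0$ gives $h_3(d) \ll_\epsilon |d|^{\kappa + \epsilon}$, with $\kappa$ as in \eqref{eKappa}. Since $\kappa < 0.316$, Theorem \ref{tMain} follows. \qed

\end{document}
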